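\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\def\bC{\mathbb C}
\def\bP{\mathbb P}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fg{\mathfrak g}
\def\fl{\mathfrak l}
\def\fp{\mathfrak p}
\def\fr{\mathfrak r}
\def\fgl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\cM{\mathcal M}
\def\cU{\mathcal U}
\def\gp{\fg^{\perp}}
\def\w{\omega}
\def\II{\mathit{II}}
\def\sj{\mathsf j}
\def\Hom{\operatorname{Hom}}
\def\Id{\mathrm{Id}}
\def\sys#1{(I^{\mathsf f}_{#1},\Omega)}

\begin{document}
\title{A short proof of the Landsberg--Robles rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Robles proved that a homogeneous variety $G/P\subset\bP U$ is rigid for a filtered exterior differential system when certain graded components of $H^1(\fg_-,\gp)$ vanish. We give a proof in one page, with no prolongations, frame bundles or normal connections. With respect to a shifted filtration of $\fsl(U)$, each tangent space of an integral manifold degenerates to a subalgebra of $\fg\ltimes\gp$, and the hypothesis makes this subalgebra conjugate to $\fg_-$.

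We also verify the hypothesis without Kostant's theorem, and recover the third order rigidity of the adjoint varieties, including that of $SL_3\bC$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and statement of the problem}

Let $\fg\subset\fsl(U)$ be a complex semi-simple Lie algebra acting irreducibly on $U$, and let $G\subset SL(U)$ be the corresponding connected group. Let $X=G/P\subset\bP U$ be the orbit of a highest weight line $o$. How much local geometry must a submanifold of $\bP U$ share with $X$ before it is forced to lie in a translate of $X$?

Monge and Fubini answered this question for quadrics, and Griffiths and Harris \cite{GH} raised it for $\bP^2\times\bP^2$. For Hermitian symmetric spaces, Hwang and Yamaguchi \cite{HY} used the work of Se-ashi \cite{Se} to reduce it to Lie algebra cohomology. Landsberg and Robles \cite{LR} found such a reduction for every $G/P$ by introducing filtered exterior differential systems. Their theorem is surveyed in \cite{L08} and underlies the general rigidity bounds of \cite{LR2}. Doubrov, Machida and Morimoto \cite{DMM} later derived a more general rigidity statement from their solution of the equivalence problem for submanifolds of flag varieties. The purpose of this paper is to give a short direct proof.

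Write $\fl=\fsl(U)=\fg\oplus\gp$, a direct sum of $\fg$-modules. The parabolic $P$ induces gradings of $\fl$, $\fg$ and $\gp$ (see \S\ref{S:not}), and $\fg_-=\fg_{-k}\oplus\cdots\oplus\fg_{-1}$ is complementary to $\fp=\fg_{\ge0}$. The \emph{Maurer--Cartan form} of a map $\varphi:M\to SL(U)$ is $\w=\varphi^{-1}d\varphi$. Its components are denoted $\w_{\fg_s}$ and $\w_{\gp_s}$.

\begin{definition}[{\cite[\S6]{LR}}]\label{D:sys}
Let $p\ge-1$. An \emph{integral manifold of $\sys p$} is a map $\varphi:M\to SL(U)$, with $M$ connected, such that $\w_{\fg_-}:T_mM\to\fg_-$ is bijective for every $m\in M$ and
\begin{equation}\label{E:sys}
\w_{\gp_s}\ =\ \sum_{j\ge p+2-s}\lambda_{s,j}(\w_{\fg_{-j}})\qquad\text{for all } s\le p,
\end{equation}
for some functions $\lambda_{s,j}:M\to\Hom(\fg_{-j},\gp_s)$.

The variety $X$ is \emph{rigid for $\sys p$} if for every integral manifold there exist $a\in SL(U)$ and $h:M\to\exp(\fl_{\ge p+2})$ such that $\varphi h$ takes values in $aG$.
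\end{definition}

\noindent
The map $h$ is an admissible normalization of the frame in the sense of \cite{LR}, and $aG$ is an orbit of the conjugate $aGa^{-1}$. Since $h$ fixes $o$, rigidity implies that $m\mapsto\varphi(m)o$ maps $M$ onto an open subset of $aX$. If integral manifolds are regarded as frame bundles, by adding the Cauchy characteristic directions, the definition applies to their local sections.

\subsection{Results}

The following is the main theorem of Landsberg and Robles \cite[Theorem 6.12]{LR}.

\begin{theorem}\label{T:main}
Let $p\ge-1$. If $H^1_d(\fg_-,\gp)=0$ for all $d\ge p+2$, then $X$ is rigid for $\sys p$.
\end{theorem}

\noindent
Theorem \ref{T:main} is proved in \S\ref{S:main}. We also give short proofs of its principal consequences \cite[Theorems 1.7, 7.2 and 1.2]{LR}.

\begin{theorem}\label{T:big}
Assume that no factor of $X$ is $A_n/P_I$ with $1\in I$ or $n\in I$.
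\begin{enumerate}
\item[(a)] The variety $X$ is rigid for $\sys0$.
\item[(b)] If moreover no factor is a quadric, then $X$ is rigid for $\sys{-1}$.
\end{enumerate}
\end{theorem}

\noindent{\it Remark.} In (b) a factor is identified as a variety, so $C_n/P_1=\bP^{2n-1}$ is excluded along with $A_{2n-1}/P_1$. The proof in \cite{LR} needs this reading as well: for $\fg=\fc_n$ and $U=S^2\bC^{2n}$, the summand $S^4\bC^{2n}$ of $\gp$ has $H^1_1\neq0$ by \cite{Ko}.
\smallskip

An irreducible variety $Y\subset\bP U$ \emph{agrees with $X$ to order three} if for general $y\in Y$ there is a $g\in SL(U)$ such that $go=y$ and $gX$ and $Y$ have the same $3$-jet at $y$. Equivalently, the second and third Fubini forms of $Y$ equal those of $X$ in suitable frames; cf.\ \cite[Definition 2.20]{LR2}.

\begin{theorem}\label{T:adj}
Let $X\subset\bP\fg$ be the adjoint variety of a complex simple Lie algebra $\fg\ne\fa_1$. Any variety that agrees with $X$ to order three is projectively equivalent to $X$.
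\end{theorem}

\noindent
Theorems \ref{T:big} and \ref{T:adj} are proved in \S\ref{S:van} and \S\ref{S:adj}, respectively.

\subsection{Reduction to subalgebras of a semidirect product}

We keep the plan of \cite{Se,HY,LR,DMM}, which is to remove the $\gp$-component of $\w$ one degree at a time. The simplification lies in the inductive step. In \cite[\S6]{LR} the equations \eqref{E:sys} are differentiated in full, and the torsion and tableau are sorted by degree until the Lie algebra coboundary can be recognized. In \cite{DMM} one constructs a sequence of bundles and a normalized structure function $\chi$, and rigidity follows from a recursion $\partial\chi_d=\Psi_d$, where $\Psi_d$ is a differential polynomial in the earlier terms. (For $\fsl_3$ the recursion is written out in \cite{DM}.)

Both constructions can be avoided. It is known that the leading terms of the tangent vectors of an integral manifold form a Lie subalgebra of the associated graded algebra of $\fl$; see \cite[\S3.3]{DMM}. For the usual filtration this subalgebra is just $\fg_-$. We apply the same observation after shifting the filtration of $\gp$ by $d$ against that of $\fg$.

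\begin{quote}
{\it For the shifted filtration, the associated graded algebra is $\fg\ltimes\gp$, and the subalgebra is the graph of the degree $d$ error term. The inductive step becomes the classical fact that such a graph is conjugate to $\fg_-$ when $H^1_d$ vanishes.}
\end{quote}

\noindent
The nonlinear terms and the derivatives of the $\lambda_{s,j}$ all have higher filtration degree, so they are never computed.

\subsection{Overview}

Section \ref{S:main} uses only the Maurer--Cartan equation. In \S\ref{S:van}, Kostant's theorem \cite{Ko} is replaced by the textbook presentation of an irreducible module, and the inspection of inverse Cartan matrices is replaced by a trace computation. In \S\ref{S:adj} we treat the adjoint varieties without computing any Fubini cubic. In \cite{LR} the case of $\fa_2$ rests on \cite{Ro} or on a long prolongation computation; here it takes two paragraphs.

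\subsection{Notational conventions}\label{S:not}

Manifolds and maps are holomorphic. We write $\alpha_i$, $\pi_i$ and $e_i,f_i$ for the simple roots, fundamental weights and Chevalley generators of $\fg$, numbered as in \cite{Bou}. Let $I$ be the set of $i$ such that $\pi_i$ occurs in the highest weight of $U$, so that $P=P_I$. The set $I$ meets every simple factor of $\fg$, because $U$ is faithful. Define $Z_i$ in the Cartan subalgebra by $\alpha_j(Z_i)=\delta_{ij}$, and put $Z=\sum_{i\in I}Z_i$. We write $Z(\lambda)$ for the value of a weight $\lambda$ on $Z$. A $\fg$-module $\Gamma$ is graded by the eigenspaces $\Gamma_s$ of $Z$, and $\Gamma_{\ge s}=\bigoplus_{t\ge s}\Gamma_t$.

A linear map $c:\fg_-\to\Gamma$ has \emph{degree $d$} if $c(\fg_{-j})\subset\Gamma_{d-j}$ for all $j$. It is a \emph{cocycle} if
\begin{equation}\label{E:coc}
c([x,y])\ =\ x.c(y)-y.c(x).
\end{equation}
The space $H^1_d(\fg_-,\Gamma)$ consists of the cocycles of degree $d$ modulo the \emph{coboundaries} $x\mapsto x.u$, $u\in\Gamma_d$.

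\section{Filtered systems and semidirect products}\label{S:main}

\subsection{The shifted filtration}

Fix an integer $d\ge1$ and filter $\fl$ by
$$
F^s\ =\ \fg_{\ge s}\,\oplus\,\gp_{\ge s+d}\,.
$$
The space $\gp$ is a $\fg$-module, and
$$
[\gp_{\ge s+d},\gp_{\ge t+d}]\ \subset\ \fl_{\ge s+t+2d}\ \subset\ F^{s+t+1}.
$$
Hence $[F^s,F^t]\subset F^{s+t}$, and the associated graded Lie algebra is the semidirect product $\fg\ltimes\gp$, with $\gp$ abelian. Its component of degree $s$ is $F^s/F^{s+1}=\fg_s\oplus\gp_{s+d}$.

\subsection{Adapted maps}

Let $M$ be a connected manifold whose tangent bundle is trivialized by vector fields $\hat x$, depending linearly on $x\in\fg_-$. These stay fixed throughout. Call $\varphi:M\to SL(U)$ \emph{$d$-adapted} if its Maurer--Cartan form satisfies
$$
\w(\hat x)\ \in\ x+\fg_{>-j}+\gp_{\ge d-j}\qquad\text{for all } j\ge1,\ x\in\fg_{-j}.
$$
Equivalently,
\begin{equation}\label{E:lead}
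\w(\hat x)\ \equiv\ x+c(x)\pmod{F^{1-j}},
\end{equation}
where $c$ is a function on $M$ with values in the degree $d$ maps $\fg_-\to\gp$. The map $\varphi$ is $(d+1)$-adapted exactly when $c=0$.

\begin{lemma}\label{L:key}
Let $\varphi$ be $d$-adapted.
\begin{enumerate}
\item[(a)] At every point of $M$, the map $c$ is a cocycle.
\item[(b)] If $c(x)=[x,u]$ for some $u:M\to\gp_d$, then $\varphi e^{-u}$ is $(d+1)$-adapted.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $m\in M$. Every nonzero tangent vector at $m$ is the value of some $\hat z$. If $z'$ is the lowest homogeneous component of $z$, then by \eqref{E:lead} the leading term of $\w(\hat z)$ is $z'+c(z')$. So any element of $\w(T_mM)\cap F^s$ has its class modulo $F^{s+1}$ on the graph of $c$.

For $x\in\fg_{-i}$ and $y\in\fg_{-j}$, the Maurer--Cartan equation reads
$$
\w([\hat x,\hat y])\ =\ \hat x\big(\w(\hat y)\big)-\hat y\big(\w(\hat x)\big)+[\w(\hat x),\w(\hat y)].
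$$
The first two terms on the right are derivatives of functions with values in the fixed subspaces $F^{-j}$ and $F^{-i}$, so they lie in $F^{1-i-j}$. The third lies in $F^{-i-j}$, and its class in $\fg\ltimes\gp$ is
$$
[x+c(x),\,y+c(y)]\ =\ [x,y]+\big([x,c(y)]-[y,c(x)]\big).
$$
This class must lie on the graph of $c$, which is the identity \eqref{E:coc}.

(b) The Maurer--Cartan form of $\varphi e^{-u}$ is $\w'=e^u\w e^{-u}+e^u\,d(e^{-u})$. The second term takes values in $\fl_{\ge d}\subset F^0$. Since $u\in F^0$, conjugation by $e^u$ preserves the filtration, and it induces $1+\mathrm{ad}\,u$ on $\fg\ltimes\gp$. Thus, for $x\in\fg_{-j}$,
\[
\w'(\hat x)\ \equiv\ x+c(x)+[u,x]\ =\ x\pmod{F^{1-j}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $\varphi$ be an integral manifold, and define $\hat x$ by $\w_{\fg_-}(\hat x)=x$. For $x\in\fg_{-j}$, the equations \eqref{E:sys} say that $\w_{\gp_s}(\hat x)=0$ when $s<p+2-j$. That is, $\varphi$ is $(p+2)$-adapted.

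Suppose we have a $d$-adapted map, with $d\ge p+2$. By hypothesis the coboundary map from $\gp_d$ to the cocycles of degree $d$ is onto. By Lemma \ref{L:key}(a) we may apply a linear right inverse of it to $c$, and this gives a holomorphic $u$ as in Lemma \ref{L:key}(b). So right multiplication by $e^{-u}$ makes the map $(d+1)$-adapted.

Repeat until $\gp_{\ge d-k}=0$. The product $h$ of the factors $e^{-u}$ takes values in $\exp(\fl_{\ge p+2})$, and the Maurer--Cartan form of $\varphi h$ takes values in $\fg$. The induced map $M\to SL(U)/G$ then has zero differential, so $\varphi h$ takes values in a single coset $aG$.

Finally, $\varphi h$ is still adapted, so its Maurer--Cartan form induces isomorphisms $T_mM\to\fg/\fp$. Hence $m\mapsto\varphi(m)h(m)o=\varphi(m)o$ is a local biholomorphism from $M$ to $aX$.\qed
\medskip

\noindent{\it Remark.} The argument is global on $M$ and makes no appeal to general points. Lemma \ref{L:key} holds, with the same proof, for real Lie algebras and $C^\infty$ maps.

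\section{Vanishing of the cohomology}\label{S:van}

\subsection{Cocycles and relations}

Let $V$ be the irreducible $\fg$-module of dominant integral highest weight $\lambda=\sum\lambda^i\pi_i$. We use the following standard presentation \cite[\S\S21.2, 21.4]{Hu}: if $w$ generates the Verma module of highest weight $\lambda$, then the vectors $f_i^{\lambda^i+1}w$ are annihilated by all the $e_j$, and they generate the kernel of the projection onto $V$.

The next lemma is a special case of Kostant's theorem. The idea of reading it from the presentation is not new; it amounts to the first step of the Bernstein--Gelfand--Gelfand--Lepowsky resolution \cite{Le}.

\begin{lemma}\label{L:H1}
We have $H^1_d(\fg_-,V^*)=0$ unless $d=\lambda^i+1-Z(\lambda)$ for some $i\in I$.
\end{lemma}

\begin{proof}
Let $V'$ be the top graded component of $V$. It is a $\fp$-module generated by a highest weight vector $w$. Put $\cM=\cU(\fg)\otimes_{\cU(\fp)}V'$. This is a quotient of the Verma module, and it is the free $\cU(\fg_-)$-module on $V'$. The kernel $K$ of $\cM\to V$ is generated over $\fg$ by the vectors $r_i=f_i^{\lambda^i+1}w$. For $i\notin I$ we have $f_i\in\fg_0$, so $r_i$ is computed in $V'$ and vanishes. Since $\fg_{>0}r_i=0$, we get
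$$
K\ =\ \sum_{i\in I}\cU(\fg_-)\,\cU(\fg_0)\,r_i\,.
$$
For $i\in I$ the vector $r_i$ has degree $Z(\lambda)-\lambda^i-1$. So if $d$ is not one of the listed values, then $K_{-d}\subset\fg_-K$.

Let $c$ be a cocycle of such a degree $d$. By \eqref{E:coc}, the rule
$$
x.(b,t)\ =\ \big(x.b,\ \langle c(x),b\rangle\big)
$$
makes $V\oplus\bC$ a graded $\fg_-$-module, with $\bC$ in degree $-d$. By freeness, the inclusion of $V'$ extends to a graded $\fg_-$-map $\cM\to V\oplus\bC$ that lifts $\cM\to V$. This map sends $K$ into $\bC$. It therefore kills $\fg_-K$ and every $K_s$ with $s\neq-d$, and hence all of $K$. So it descends to a $\fg_-$-map $b\mapsto(b,\langle u,b\rangle)$ on $V$, with $u\in(V^*)_d$. Equivariance says $\langle u,x.b\rangle=\langle c(x),b\rangle$, that is, $c(x)=-x.u$.
\end{proof}

The number $Z_i(\pi_j)$ is the largest eigenvalue of the traceless operator $Z_i$ on the $j$-th fundamental module. It is therefore positive if $i$ and $j$ belong to the same simple factor, and zero otherwise. In particular, $Z(\pi_j)>0$ for all $j$. The degrees in Lemma \ref{L:H1} can be written as
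\begin{equation}\label{E:deg}
d\ =\ 1-\lambda^i\big(Z(\pi_i)-1\big)-\sum_{j\ne i}\lambda^jZ(\pi_j).
\end{equation}
By Schur's lemma, $\gp$ is a direct sum of modules $V^*$ with $\lambda\neq0$. This proves the following.

\begin{corollary}\label{C:van}
If $Z(\pi_i)\ge1$ for all $i\in I$, then $H^1_d(\fg_-,\gp)=0$ for $d\ge2$. If $Z(\pi_i)>1$ for all $i\in I$, then $H^1_d(\fg_-,\gp)=0$ for $d\ge1$.
\end{corollary}

\subsection{The exceptional factors}

\begin{lemma}\label{L:tr}
Let $\fg$ be simple, and put $z=Z_i(\pi_i)$. If $z<1$, then $\fg=\fa_n$ and $i\in\{1,n\}$. If $z=1$, then $G/P_i$ is a projective space or a quadric.
\end{lemma}

\begin{proof}
In this proof we grade $\fg$ by $Z_i$. Let $V$ be the module of highest weight $\pi_i$, with highest weight vector $w$, and let $V^m$ be the eigenspace of $Z_i$ for the eigenvalue $z-m$. Then $V^0=\bC w$ and $V^1=\fg_{-1}w$. Since $Z_i$ has trace zero,
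$$
z\ =\ \sum_{m\ge1}(m-z)\dim V^m .
$$

If $z<1$, this forces $V=V^0\oplus V^1$, and so $\fg_{-1}=\Hom(V^0,V^1)$. As $\dim\fg_1=\dim\fg_{-1}$, we also have $\fg_1=\Hom(V^1,V^0)$. These two spaces generate $\fsl(V)$, so $\fg=\fsl(V)$.

If $z=1$, it forces $V=V^0\oplus V^1\oplus V^2$ with $\dim V^2=1$. If $\fg_{-2}w\ne0$, then $\fg w=V$ and $G/P_i=\bP V$. Otherwise $G/P_i$ is the closure of the set of points $[w+xw+\frac12x^2w]$, $x\in\fg_{-1}$, which is the graph of a quadratic form on $V^1$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T:big}.} Let $i\in I$. The hypothesis and Lemma \ref{L:tr} give $Z(\pi_i)\ge Z_i(\pi_i)\ge1$. If $Z(\pi_i)=1$, then $i$ is the only element of $I$ in its simple factor, and by Lemma \ref{L:tr} the corresponding factor of $X$ is a projective space or a quadric. Both are excluded in (b). Now apply Corollary \ref{C:van} and Theorem \ref{T:main}.\qed

\section{The adjoint varieties}\label{S:adj}

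\subsection{Third order agreement}

For the moment $X=G/P$ is arbitrary. The group $SL(U)$ acts on the manifold $J$ of $2$-jets of submanifolds of $\bP U$ of dimension $\dim X$. Let $\sj\in J$ be the $2$-jet of $X$ at $o$, and let $\fr\subset\fl$ be its isotropy algebra. Since $\fr\supset\fp$, it is a sum of weight spaces, and in particular it is graded.

The following is an invariant form of the third order Fubini system of \cite[\S3.4]{LR}. The argument is standard in the theory of contact; cf.\ \cite{Je}.

\begin{lemma}\label{L:jet}
Suppose that $Y$ agrees with $X$ to order three. Then there are a nonempty connected open set $M\subset Y$ and a map $\varphi:M\to SL(U)$ such that $\varphi(y)o=y$ and $\w$ takes values in $\fg+\fr$.
\end{lemma}

\begin{proof}
The $3$-jets of $Y$ at general points lie in the $SL(U)$-orbit of the $3$-jet of $X$ at $o$. Using a local section of the orbit map, choose $\varphi$ so that $\varphi(y)X$ and $Y$ have the same $3$-jet at $y=\varphi(y)o$. The tangent space to the lift of a submanifold to $J$ is determined by its $3$-jet. So the lift $y\mapsto\varphi(y)\sj$ of $Y$ is tangent at each of its points to the lift $\varphi(y)G\sj$ of $\varphi(y)X$. This means that $\w(T_yM).\sj=\fg.\sj$.
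\end{proof}

Let $v$ span the line $L\subset U$ corresponding to $o$, and put $\hat T=\fg v$. The tangent and normal spaces at $o$ are $T=L^*\otimes(\hat T/L)\simeq\fg_-$ and $N=L^*\otimes(U/\hat T)$. The second fundamental form $\II:S^2T\to N$ is given by $\II(x,y)=xyv$ modulo $\hat T$. The isotropy group of $\sj$ preserves $L$, $\hat T$ and $\II$. If $\II$ is surjective, the action on $T$ determines the action on $N$. In that case, for $A\in\fr+\bC\,\Id$,
\begin{equation}\label{E:TN}
AL=0\ \text{ and }\ A\hat T\subset L\quad\Longrightarrow\quad AU\subset\hat T .
\end{equation}

\subsection{The contact grading}

Now let $U=\fg$, where $\fg$ is simple and not isomorphic to any $\fc_n$, $n\ge1$. Let $\theta$ be the highest root, with root vectors $v=e_\theta$ and $f_\theta$. We recall the following facts \cite[Ch.~VI]{Bou}. The root $\theta$ is $\pi_1+\pi_n$ for $\fa_n$, and is a fundamental weight otherwise. The element $Z$ is the coroot of $\theta$, and $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$ with $\fg_2=\bC e_\theta$ and $\fg_{-2}=\bC f_\theta$. Thus
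$$
L=\fg_2,\qquad \hat T=\fg_2\oplus\fg_1\oplus\bC Z .
$$
The form $\II$ is surjective, because $\fg_0=[\fg_{-1},[\fg_{-1},v]]+\bC Z$ and $\fg_-=[\fg_-,[f_\theta,v]]$.

Let $B=\{x\in T\mid\II(x,x)=0\}$. If $x\in\fg_{-1}+tf_\theta$, then the $\fg_{-2}$-component of $[x,[x,v]]$ is $t^2[f_\theta,[f_\theta,v]]$, which vanishes only for $t=0$. Hence $B\subset\fg_{-1}$. For $i\in I$, the coefficient of $\pi_i$ in $\theta$ is $1$, so $[f_i,[f_i,v]]=0$ and $f_i\in B$. The span of $B$ is stable under $\fr\supset\fg_0$, and these $f_i$ generate $\fg_{-1}$ over $\fg_0$. Therefore $B$ spans $\fg_{-1}$, and $\fr$ preserves the subspace $\fg_{-1}\subset T$.

\begin{lemma}[{cf.\ \cite[Proposition 5.2]{LR}}]\label{L:r}
We have $\fr\subset\fl_{\ge0}$.
\end{lemma}

\begin{proof}
Let $A\in\fr$ be homogeneous of negative degree. It preserves $L$, so $AL=0$. Its action on $T=\fg_{-1}\oplus\fg_{-2}$ lowers degrees and preserves $\fg_{-1}$, so this action is zero. Thus $A\hat T\subset L$, and $AU\subset\hat T$ by \eqref{E:TN}. Comparing degrees gives $A\hat T=0$ and $A\fg_{\le0}\subset\hat T\cap\fg_{<0}=0$. Hence $A=0$.
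\end{proof}

\subsection{Proof of Theorem \ref{T:adj}}

Take $\varphi$ as in Lemma \ref{L:jet}. It is enough to show that Theorem \ref{T:main} applies to $\varphi$, since then $M\subset aX$ and so $Y=aX$.

Suppose first that $\fg\neq\fc_n$. By Lemma \ref{L:r}, the form $\w$ takes values in $\fg\oplus\gp_{\ge0}$. Since $\varphi(y)o=y$ and $\fl_{\ge0}$ preserves $L$, the form $\w_{\fg_-}$ is a coframe. So $\varphi$ is an integral manifold of $\sys{-1}$.
\smallskip

\noindent{\it The fundamental cases.} If $\theta=\pi_i$, then $Z(\pi_i)=2$, and Corollary \ref{C:van} gives the required vanishing.
\smallskip

\noindent{\it The case $\fa_n$, $n\ge3$.} Here $I=\{1,n\}$, and $Z(\pi_j)=1$ for all $j$. By \eqref{E:deg}, a summand $V^*$ of $\gp$ can have $H^1_d\ne0$ with $d\ge1$ only if $\lambda$ is a positive multiple of $\pi_1$ or $\pi_n$. But $\lambda$ is a weight of $\fg\otimes\fg$, so its coefficients on the simple roots are integers no larger than $2$. Since
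$$
(n+1)\pi_1\ =\ n\alpha_1+(n-1)\alpha_2+\cdots+\alpha_n,
$$
and symmetrically for $\pi_n$, this is impossible when $n\ge3$.
\smallskip

\noindent{\it The case $\fa_2$.} We first claim that $\fr_0$ has weight zero. Let $A\in\fr_0$ be a vector of nonzero weight. It preserves each $\fg_j$, and it kills $\fg_{\pm2}$ and $\fg_0$, each of which has only one weight. Surjectivity of $\II$ gives $\II(f_1,f_2)\ne0$, so $B=\bC f_1\cup\bC f_2$. Hence $A$ preserves both lines, and as its weight is nonzero it acts by zero on $T$. Thus $A\fg_1\subset L\cap\fg_1=0$, and by \eqref{E:TN} we have $A\fg_{-1}\subset\hat T\cap\fg_{-1}=0$. This proves the claim.

Let $c$ be the cocycle given by Lemma \ref{L:key} for $d=1$, at any point of $M$. Since $\w$ takes values in $\fg+\fr$, we have $c(f_\theta)=0$ and $A_i:=c(f_i)\in\fr_0\cap\gp$. The identity \eqref{E:coc} becomes
$$
[f_1,A_2]=[f_2,A_1],\qquad [f_\theta,A_i]=0 .
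$$
The two sides of the first equation have different weights, so both vanish. Thus $A_1$ has weight zero and commutes with $f_2$ and $f_\theta$. It therefore commutes with the two corresponding copies of $\fsl_2$, which generate $\fg$. By Schur's lemma $A_1=0$, and likewise $A_2=0$. So $c=0$, and $\varphi$ is an integral manifold of $\sys0$. Since $Z(\pi_1)=Z(\pi_2)=1$, Corollary \ref{C:van} gives the vanishing for $d\ge2$.
\smallskip

\noindent{\it The case $\fc_n$, $n\ge2$.} Here $X$ is the Veronese variety $v_2(\bP^m)$ with $m=2n-1$, whose rigidity was first proved in \cite{L99}. We regard it as homogeneous for $\fg=\fsl_{m+1}$ acting on $U=S^2\bC^{m+1}$, so that $I=\{1\}$. Then $L\subset\hat T\subset U$ is the filtration by degree, which gives $\fr\subset\fl_{\ge0}$, and $\II$ is bijective. By \eqref{E:TN}, the space $\fr_0\oplus\bC\,\Id$ embeds in $\fgl(L)\oplus\fgl(\hat T/L)$. Hence $\dim\fr_0\le m^2=\dim\fg_0$, and so $\fr_0=\fg_0$. It follows that $\w$ takes values in $\fg\oplus\gp_{\ge1}$, and as above $\varphi$ is an integral manifold of $\sys0$. The module $\gp$ is irreducible and self-dual, with highest weight $\lambda=2\pi_1+2\pi_m$ and $Z(\lambda)=2$. By Lemma \ref{L:H1}, $H^1_d(\fg_-,\gp)=0$ for $d\neq1$.\qed

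\end{document}
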